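\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Mb}{\overline M}
\newcommand{\Rw}{R_{\vec w}(q)}
\newcommand{\Fw}{F_{\vec w}(q)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}

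\begin{document}
\title{Arbitrary slices of the moduli space of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ascher and Gallardo showed that the line arrangements with a fixed generic trace on a line have a smooth closure, with normal crossings boundary, in the moduli space of weighted stable arrangements. We determine this slice for every log canonical trace, every weight vector and every dimension. It is always a blow up of projective space with rational singularities. We give necessary and sufficient conditions for it to be smooth, and for it to be smooth with normal crossings boundary. For example, the slices for $n$ lines of weight one are all smooth exactly when $n\le 9$. The proofs rest on an isomorphism of schemes between the fibers of the restriction morphism and certain quiver Grassmannians.
\end{abstract}
\maketitle

\section{Introduction}

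Hacking--Keel--Tevelev \cite{HKT} and Alexeev \cite{Ale08,Ale15} compactified the moduli space of weighted hyperplane arrangements by stable hyperplane arrangements, or \emph{shas}. These compactifications are in general reducible and badly singular \cite{HKT,KT}. Fix $d\ge1$ and rational weights $\vec w=(w_1,\dots,w_n)$ with $0<w_i\le1$ and $\sum w_i>d$. Adding a hyperplane $l_A$ of weight one and taking traces on it gives the restriction morphism
$$
\varphi_A:\Mb_{(\vec w,1)}(\bP^d,n+1)\longrightarrow \Mb_{\vec w}(\bP^{d-1},n).
$$
Let $q\in M_{\vec w}(\bP^{d-1},n)$ be any log canonical arrangement. We write $\Fw$ for the scheme-theoretic fiber over $q$. The \emph{slice} $\Rw$ is the closure in $\Fw$ of the locus of irreducible shas, and its \emph{boundary} is the complement of that locus.

Ascher and Gallardo \cite[Theorem 1.1]{AG} proved that $\Rw$ is smooth with normal crossings boundary when $d=2$, the weights are admissible in their sense, and $q$ is generic. They also related it to Kapranov's blow up construction of $\Mb_{0,n}$. The goal of this paper is to describe the slice with none of these three hypotheses, and to decide exactly when their conclusion holds.

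The arrangements with trace $q$, taken up to translation, form a vector space $V$ of dimension $n-d$. Call $I\subset\{1,\dots,n\}$ \emph{heavy} if $\sum_{i\in I}w_i>d$. For such $I$, the arrangements in which the hyperplanes indexed by $I$ are concurrent form a subspace $H(I)\subset V$ of codimension $|I|-d$. Put $V_I=V/H(I)$.

\begin{theorem}[see Theorem \ref{thm:iso} and Corollaries \ref{cor:blowup}, \ref{cor:tower}]\label{A}
For all $d$, $\vec w$ and $q$, the following hold.
\begin{enumerate}
\item $\Fw$ is isomorphic to the scheme of tuples of one-dimensional subspaces $x_I\subset V_I$, indexed by the heavy sets, such that $x_J$ maps into $x_I$ whenever $I\subset J$.
\item $\Rw$ is the blow up of $\bP(V)$ along the product of the ideals of the $\bP(H(I))$. It is normal and Cohen--Macaulay, with rational singularities.
\end{enumerate}
If $q$ is in linear general position, then for explicit weights $\vec u$ there are birational morphisms $\Rw\to\Mb_{0,(\vec u,1)}\to\bP^{n-d-1}$.
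\end{theorem}

A point of an arrangement is \emph{heavy} if the set of hyperplanes through it is heavy. For $e\in\{1,2\}$, we say that $q$ is \emph{$e$-transverse} if, in every arrangement with trace $q$, the heavy points of multiplicity at least $d+e$ impose independent conditions on $V$. The next result extends the smoothness theorem of \cite{AG} to all dimensions and weights, and finds the exact hypothesis for lines.

\begin{theorem}[see Section \ref{sec:transverse} and Theorem \ref{thm:lines}]\label{B}\leavevmode
\begin{enumerate}
\item The $e$-transverse traces form a dense open subset of $M_{\vec w}(\bP^{d-1},n)$.
\item $\Fw$ is smooth if and only if $q$ is $2$-transverse. In that case $\Fw=\Rw$, and both $\Mb_{(\vec w,1)}(\bP^d,n+1)$ and $\varphi_A$ are smooth along it.
\item If $q$ is $1$-transverse, then $\Rw$ is smooth with simple normal crossings boundary. The converse holds if $d=2$, and also if $\vec w=1^n$.
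\item If $d=2$, then $\Rw$ is smooth if and only if $q$ is $2$-transverse.
\end{enumerate}
\end{theorem}

Part (4) is false in large dimension (Example \ref{ex:five}), and the general criterion is geometric. Let $\cH_e$ be the set of subspaces $H(I)$ with $I$ heavy and $|I|\ge d+e$. An intersection $W$ of members of $\cH_e$ is \emph{accidental} if it is not itself a member and the arrangement induced on $V/W$ is not a product. A \emph{secant} of $W$ is a line in $\bP(V/W)$ that meets $\bP(H/W)$ for every member $H\supset W$.

\begin{theorem}[see Corollary \ref{cor:criterion}]\label{C}
For all $d$, $\vec w$ and $q$, the slice $\Rw$ is smooth if and only if no accidental intersection of $\cH_2$ has a secant. It is smooth with normal crossings boundary if and only if no accidental intersection of $\cH_1$ has a secant.
\end{theorem}

For weight one, we find all the cases in which no genericity is needed.

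\begin{theorem}[see Section \ref{sec:one}]\label{D}
Let $d\ge2$. The slice $R_{1^n}(q)$ is smooth with normal crossings boundary for every $q$ if and only if $n\le\max(5,d+2)$. It is smooth for every $q$ if and only if
$$
d=2,\ n\le9;\qquad d=3,\ n\le8;\qquad\text{or}\qquad d\ge4,\ n\le d+4.
$$
\end{theorem}

The subspaces $H(I)$ come from the discriminantal arrangement of Manin and Schechtman \cite{MS}. For weight one, the $1$-transverse traces are the very generic arrangements of Bayer and Brandt \cite{BB}. The density in Theorem \ref{B}(1) is thus essentially a theorem of Athanasiadis \cite{Ath}, closely related to work of Whiteley \cite{Wtl}; we include a short proof. The first non-transverse traces were found by Crapo \cite{Cra} and Falk \cite{Fal}, and our singular slices are built from their examples. Keel and Tevelev \cite{KT} used special configurations to show that Kapranov's compactification need not be log canonical. In another direction, Gallardo and Schaffler \cite{GS} describe a wall crossing of these moduli spaces, up to normalization, as an explicit blow up.

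\subsection{Method of proof}
The proof in \cite{AG} crosses one wall at a time. We instead compute the fiber directly from Alexeev's functor of stable toric varieties. A point of the scheme in Theorem \ref{A}(1) gives one matrix for each heavy set, much like the screens of Fulton and MacPherson \cite{FM}. The torus orbits of these matrices form a flat family, and we check on Artin rings that the resulting morphism to $\Fw$ is an isomorphism (Section \ref{sec:quiver}). Rationality of the singularities then follows from theorems of Li \cite{Li} and Brion \cite{Bri}, and a tangent space computation gives Theorem \ref{B}(2). In Section \ref{sec:wonderful} we prove a smoothness criterion for the blow up of any product of linear ideals, which gives Theorem \ref{C}. In Section \ref{sec:lines} we produce secants by Schubert calculus.

\section{Definitions and basic properties}\label{sec:setup}

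We work over $\bC$. We write $[n]=\{1,\dots,n\}$, $\xi(S)=\sum_{i\in S}\xi_i$, and $\epsilon_i$ for the standard basis vectors. An \emph{Artin ring} is a local Artinian $\bC$-algebra $(B,\fm)$ with residue field $\bC$. A bar denotes reduction modulo $\fm$.

We recall the construction of the moduli space. Index $\beta=(\vec w,1)$ by $[n]\cup\{A\}$, and let
$$
\Delta=\Big\{\xi\in\mathbb R^{n+1}\ \Big|\ 0\le\xi_i\le\beta_i,\ \sum\xi_i=d+1\Big\}.
$$
Let $\cA=\bigoplus\cA_\xi$ be the ring generated by the maximal minors of a generic $(d+1)\times(n+1)$ matrix, graded by the degrees in the columns. Put $\deg\xi=\sum\xi_i/(d+1)$. Let $\Sigma$ be the set of lattice points in the cone over $\Delta$ whose degree is a multiple of a fixed, sufficiently divisible integer, and let $\cA_\Sigma=\bigoplus_{\xi\in\Sigma}\cA_\xi$. The torus $T=\mathbb G_m^{n+1}/\mathbb G_m$ acts on the weighted Grassmannian $G_\beta=\operatorname{Proj}\cA_\Sigma$. For a complex matrix $M$ of rank $d+1$, with column submatrices $M_S$, let
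$$
P(M)=\{\xi\in\Delta\mid \xi(S)\le\rk M_S\text{ for all }S\}.
$$
This is the part of the matroid polytope of $M$ lying in $\Delta$. We use the following facts from \cite{Ale08}; see also \cite[Chapter 5]{Ale15} and \cite[Section 3]{HKT}.

\begin{itemize}
\item[(F1)] For $\xi\in\Sigma$, the evaluation $\ev_M:\cA_\xi\to\bC$ is nonzero if and only if $\xi$ lies in the cone over $P(M)$. This is White's theorem \cite{Whi}. If $P(M)$ has full dimension, then $T$ acts freely on the orbit of $M$.
\item[(F2)] The Grassmannian and $G_\beta$ share the open set of points whose polytope meets the interior of $\Delta$.
\item[(F3)] $\Mb_\beta(\bP^d,n+1)$ is the moduli scheme of stable toric varieties over $G_\beta$ with polytope $\Delta$. By (F1), these are embedded in $G_\beta$. Thus an $S$-point is a subscheme $Y\subset G_\beta\times S$ given by a graded ideal $\cJ\subset\cA_\Sigma\otimes\cO_S$ with two properties. Each $(\cA_\xi\otimes\cO_S)/\cJ_\xi$ is invertible, and each geometric fiber is a reduced union of orbit closures whose polytopes form a face-fitting tiling of $\Delta$. The orbits in a fiber correspond to the faces of the tiling. The sha is irreducible exactly when the tiling is trivial.
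\item[(F4)] The irreducible shas are the log canonical arrangements in $\bP^d$. They form a smooth open subscheme $M_\beta(\bP^d,n+1)$ of dimension $d(n-d-1)$.
\end{itemize}

The facet $\xi_A=1$ of $\Delta$ is the polytope used to define $\Mb_{\vec w}(\bP^{d-1},n)$. The pieces $\cA_\xi$ over this facet are spanned by products of minors involving the column $A$, which we identify with the maximal minors of a $d\times n$ matrix. The morphism $\varphi_A$ restricts $\cJ$ to these degrees; it is the face map of \cite[Section 1.6]{Kap}.

Two matrices over a ring $B$ are \emph{equivalent} if they differ by $\operatorname{GL}_{d+1}(B)$ and by multiplying columns by units. Let $Y$ be a point of $\Mb_\beta(\bP^d,n+1)$ over an Artin ring $B$, and let $P$ be a maximal cell of its tiling. A \emph{frame} for $P$ is a matrix $M$ over $B$ that satisfies $P(\overline M)=P$ and defines a section of $Y$.

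\begin{lemma}\label{lem:frame}
Every maximal cell $P$ has a frame $M$, unique up to equivalence. For $\xi$ in the cone over $P$, the module $\cJ_\xi$ is the kernel of $\ev_M:\cA_\xi\otimes B\to B$. In particular, $Y$ is determined by its frames.
\end{lemma}
\begin{proof}
The open part of $Y$ supported on the orbit of $P$ is flat over $B$ with smooth closed fiber, so it has a section. The orbit map from $T_B$ to this open part is an isomorphism on closed fibers, hence an isomorphism by flatness. This gives existence and uniqueness. Finally $\cJ_\xi\subset\ker\ev_M$, and both submodules have quotient free of rank one by (F1) and (F3).
\end{proof}

\section{Arrangements with a fixed trace}\label{sec:trace}

Let $E=\bC^d=\bP^d\setminus l_A$, and represent $q$ by nonzero forms $a_1,\dots,a_n\in E^*$. Log canonicity of $q$ means that
\begin{equation}\label{eq:lc}
w(S)\le\rk a_S\qquad\text{whenever }\rk a_S<d.
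\end{equation}
A vector $s\in\bC^n$ gives the hyperplanes $l_i=\{p\in E\mid a_i(p)+s_i=0\}$.

Let $I$ be heavy. By \eqref{eq:lc}, the forms $a_I$ span $E^*$. They are also \emph{connected}: $I$ has no partition into two nonempty sets whose ranks add up to $d$. In particular $a_{I\setminus i}$ spans for each $i$. Embed $E$ in $\bC^I$ by $a_I$, and put
$$
V_I=\bC^I/E,\qquad V=V_{[n]},\qquad H(I)=\ker(V\to V_I).
$$
Then $\epsilon_i\in H(I)$ if and only if $i\notin I$. For heavy sets $I\subset J$, we write $s\mapsto s|_I$ for the map $V_J\to V_I$.

The \emph{heavy points} of a nonzero $s\in V_J$ are the maximal heavy sets $I\subset J$ with $s|_I=0$. Each is the set of hyperplanes through a point $p(I)\in E$. Distinct heavy points $I,I'$ have $p(I)\ne p(I')$, so \eqref{eq:lc} gives
\begin{equation}\label{eq:meet}
w(I\cap I')\le\rk a_{I\cap I'}\le d-1.
\end{equation}

\begin{definition}
A heavy set $I$ is \emph{$e$-heavy} if $|I|\ge d+e$. Heavy sets $I_1,\dots,I_k$ are \emph{independent} if $V\to\bigoplus V_{I_j}$ is surjective. The trace $q$ is \emph{$e$-transverse} if the $e$-heavy points of every nonzero $s\in V$ are independent.
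\end{definition}

Every heavy set is $1$-heavy. A functional on the cokernel of $V\to\bigoplus V_{I_j}$ will be called a \emph{relation}. It is an array $(\omega_{ij})$, with $\omega_{ij}=0$ for $i\notin I_j$, such that
\begin{equation}\label{eq:relation}
\sum_i\omega_{ij}a_i=0\ \text{ for all }j,\qquad\sum_j\omega_{ij}=0\ \text{ for all }i.
\end{equation}

\begin{definition}
Let $Q\subset\prod_{I\text{ heavy}}\bP(V_I)$ be the closed subscheme whose $S$-points are the tuples of line subbundles $x_I\subset V_I\otimes\cO_S$ with $x_J|_I\subset x_I$ for all $I\subset J$. It is a quiver Grassmannian.

The \emph{tree} of a closed point $z\in Q$ has root $[n]$, and the children of a vertex $J$ are the heavy points of $z_J$.
\end{definition}

\begin{lemma}\label{lem:tree}\leavevmode
\begin{enumerate}
\item In the tree of $z$, the vertices containing a heavy set $K$ form a path from the root. The last one, $\widehat K$, satisfies $z_{\widehat K}|_K=z_K$. If $I$ is a vertex and $K\supsetneq I$, then $z_K|_I=0$.
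\item Let $B$ be an Artin ring. Suppose given a tree of heavy sets with root $[n]$, and a $B$-point $x_J$ of $\bP(V_J)$ for each vertex $J$. Assume that the children of $J$ are the heavy points of $\overline x_J$, and that $x_J|_I\subset x_I$ for each child $I$. Then these data extend uniquely to a $B$-point of $Q$.
\item $Q$ is connected, and $Q\to\bP(V)$ is an isomorphism over $U=\bP(V)\setminus\bigcup\bP(H(I))$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:meet}, at most one child of a vertex $J\supset K$ contains $K$, and one does exactly when $z_J|_K=0$. If $K$ strictly contains a vertex $I$, then $\widehat K$ is a proper ancestor of $I$, so $z_{\widehat K}|_I=0$. This proves (1).

In (2) we are forced to put $x_K=x_{\widehat K}|_K$, which is a line subbundle by the same argument. If $K\subset K'$, then $\widehat{K'}$ lies on the path from the root to $\widehat K$, so $x_{K'}|_K\subset x_K$.

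By (2), the fiber of $Q$ over $[s]$ is, up to nilpotents, the product of the analogous schemes for the heavy points of $s$. By induction on $n$ it is nonempty and connected, so $Q$ is connected. Over $U$, the line $x_{[n]}$ maps onto every $x_I$.
\end{proof}

\section{$\Fw$ as a quiver Grassmannian}\label{sec:quiver}

We first describe the tilings that occur. Put $a_A=0$, and write the columns of a matrix as pairs, with first entry in $E^*$. A matrix over a local ring $(B,\fm)$ has \emph{type $J$}, for a heavy set $J$, if its columns are
$$
(a_i,s_i)\ \text{ for }i\in J,\qquad(\tau_ia_i,\sigma_i)\ \text{ for }i\notin J,
$$
where $\overline s\ne0$ in $V_J$, $\tau_i\in\fm$ and $\sigma_i\in B^\times$. Let $\lambda_I(\xi)=\xi(I)-d\deg\xi$.

\begin{lemma}\label{lem:tiling}
If $M$ is a complex matrix of type $J$, then
$$
P(M)=\{\xi\in\Delta\mid\lambda_J\ge0,\ \lambda_I\le0\text{ for all heavy points }I\text{ of }s\}.
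$$
This polytope has full dimension, and for each heavy point $I$ the equation $\lambda_I=0$ defines a facet that meets the interior of $\Delta$.

For a closed point $z\in Q$, the polytopes $P_J$ obtained in this way from the vertices of its tree form a face-fitting tiling of $\Delta$. On $P_J$ we have $\lambda_I\ge0$ for the vertices $I\supset J$, and $\lambda_I\le0$ for all other vertices.
\end{lemma}
\begin{proof}
The columns outside $J$ have rank one, and those of a heavy point have rank $d$. So the stated inequalities hold on $P(M)$. Conversely, assume them. Let $S$ be a set of columns of rank at most $d$, and let $r=\rk a_{S\cap J}$. If $r<d$, then $\xi(S\cap J)\le r$ by \eqref{eq:lc}; and if $S\not\subset J$, the remaining columns add one to the rank and at most one to $\xi(S)$. If $r=d$, then $S\subset J$ and its hyperplanes are concurrent. So $S$ is either not heavy or contained in a heavy point, and $\xi(S)\le d$.

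Let $I\subsetneq J$ be heavy sets, and let $I',I''$ be distinct heavy points of one arrangement. In the interior of $\Delta$ we have, using \eqref{eq:meet},
$$
\lambda_{[n]}=1-\xi_A>0,\qquad\lambda_I<\lambda_J,\qquad\lambda_{I'}+\lambda_{I''}\le-\xi_A<0.
$$
For heavy $I\ne[n]$, the function $\lambda_I$ takes both signs on $\Delta$, because $w(I)>d$ and the complement of $I$ in $[n]\cup\{A\}$ has weight greater than one. These observations give the statements about dimension and facets. They also give the signs, since a vertex not containing $J$ lies in a child of $J$ or in a sibling of a vertex containing $J$.

Given $\xi\in\Delta$, start at the root and move to a child with $\lambda(\xi)>0$ for as long as there is one. We stop at a vertex $J$ with $\xi\in P_J$. Thus the $P_J$ are the closed chambers cut out of $\Delta$ by the hyperplanes $\lambda_I=0$, as $I$ runs over the vertices.
\end{proof}

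Adjacent cells will have frames related as follows. We say that $M$ and $M'$ are \emph{linked along $I$ by $t\in B$} if their columns have the form
\begin{equation}\label{eq:link}
\begin{array}{c|cc}
&i\in I&i\notin I\\\hline
M&(b_i,tc_i)&(b_i,c_i)\\
M'&(b_i,c_i)&(tb_i,c_i)
\end{array}
\end{equation}
In that case, for $f\in\cA_\xi$ and $\lambda=\lambda_I(\xi)$, we have
\begin{equation}\label{eq:scale}
f(M)=t^{\lambda}f(M')\ \text{ if }\lambda\ge0,\qquad f(M')=t^{-\lambda}f(M)\ \text{ if }\lambda\le0.
\end{equation}
Indeed, if $t$ is invertible, we obtain $M$ from $M'$ by multiplying the last row by $t$ and dividing the columns outside $I$ by $t$. So \eqref{eq:scale} is a polynomial identity in $t$, the $b_i$ and the $c_i$, and it holds over any $\bC$-algebra.

\begin{theorem}\label{thm:iso}
There is an isomorphism of schemes $\Phi:Q\to\Fw$, which identifies $U$ with the locus of irreducible shas.
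\end{theorem}
\begin{proof}
\emph{Step 1: construction of $\Phi$.} Work locally on $Q$. For a heavy set $J$, choose $s\in\cO^J$ representing a generator of $x_J$. For $i\in[n]\setminus J$, a generator of $x_{J\cup i}$ has a unique representative of the form $(\tau_is,\sigma_i)$. Let $M_J$ have columns $(a_i,s_i)$ for $i\in J$, $(\tau_ia_i,\sigma_i)$ for $i\in[n]\setminus J$, and $(0,1)$ for $A$. A different choice of $s$ amounts to a row operation, and different generators of $x_{J\cup i}$ rescale columns. So $M_J$ is well defined up to equivalence, and
$$
\cJ_\xi=\bigcap_{J\text{ heavy}}\ker\big(\ev_{M_J}:\cA_\xi\otimes\cO_Q\to\cO_Q\big)
$$
defines a graded ideal over all of $Q$.

Now work in the local ring at a closed point $z$. Let $I\subset J$ be heavy, let $s'$ represent a generator of $x_I$, and choose $s$ so that $s_i=ts'_i$ for $i\in I$. Then $x_{I\cup i}$ contains $(ts',s_i)$ if $i\in J\setminus I$, and $(t\tau_is',\sigma_i)$ if $i\notin J$. If these vectors are generators, we may use them to define $M_I$, and then $M_J$ and $M_I$ are linked along $I$ by $t$. This happens in two cases.
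\begin{itemize}
\item If $J=\widehat I$, then $t$ is a unit. In this case $M_I$ is equivalent to $M_J$.
\item If $J$ is a vertex and $I$ is a child of $J$, then $s_i$ is a unit for $i\in J\setminus I$, by maximality of $I$. The $\sigma_i$ are units too, because $\tau_i\in\fm$ by Lemma \ref{lem:tree}(1).
\end{itemize}
So only the vertices matter in the definition of $\cJ$. For a vertex $J$, the matrix $M_J$ has type $J$, again by Lemma \ref{lem:tree}(1).

Let $\xi$ lie in the cone over $P_J$. By \eqref{eq:scale} and the signs in Lemma \ref{lem:tiling}, the kernel of evaluation in degree $\xi$ can only grow along a path in the tree leading away from $J$. Hence $\cJ_\xi=\ker\ev_{M_J}$. By (F1), this evaluation is surjective, so the quotient is free of rank one. The same argument over the residue field shows that the fiber at $z$ is the reduced union of the orbit closures of the $\overline M_J$. By Lemma \ref{lem:tiling} and (F3), we obtain a morphism $\Phi$ to the moduli space, and the $M_J$ are frames for the $P_J$. The facet $\xi_A=1$ lies in $P_{[n]}$, and there evaluation at $M_{[n]}$ is evaluation at $a$. So $\Phi$ factors through $\Fw$. The tiling is trivial exactly over $U$.

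We now show that $\Phi$ is bijective on $B$-points for every Artin ring $B$. It is then \'etale and bijective, and therefore an isomorphism.

\emph{Step 2: injectivity.} Let $\Phi(x)=\Phi(x')$. Suppose that $J$ is a vertex of both trees and has the same cell in both. This holds for the root, whose cell contains the facet $\xi_A=1$. By Lemma \ref{lem:frame}, the two matrices $M_J$ are equivalent. The equivalence preserves the line spanned by the column $A$, so it induces an automorphism of $E^*\otimes B$ with every $a_i$, $i\in J$, as an eigenvector. Choose a basis among these forms. Two basis vectors have the same eigenvalue whenever both occur in the expansion of some $a_i$. As $a_J$ is connected, the automorphism is a scalar. Hence the two vectors $s$ differ by a unit and a translation, that is, $x_J=x'_J$. So $J$ has the same children in both trees. The cell of a child $I$ is the one across the facet $\lambda_I=0$, so we may continue down the tree. Lemma \ref{lem:tree}(2) gives $x=x'$.

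\emph{Step 3: surjectivity.} Let $Y$ be a $B$-point of $\Fw$. Its tiling does not subdivide the facet $\xi_A=1$. Take a frame for the maximal cell containing that facet, and make its column $A$ equal to $(0,1)$. The upper left $d\times n$ block is then a frame for the constant family $q$. By Lemma \ref{lem:frame} in dimension $d-1$, we may assume that this block is $a$. The columns indexed by $[n]$ have rank $d+1$ modulo $\fm$, since the cell has full dimension. So the frame has type $[n]$.

Suppose that a cell $P$ has a frame $M$ of type $J$, and let $I$ be a heavy point of $\overline s$. Let $\Theta$ be the facet $\lambda_I=0$ of $P$, and let $P'$ be the maximal cell on its other side. We construct a frame of type $I$ for $P'$.

Let $Y_\Theta\subset Y$ be the invariant affine open subscheme supported on the orbits of $P$, $P'$ and $\Theta$. Its coordinate ring is graded by the characters $\chi$ of $T$. Its closed fiber is $\mathbb G_m^{n-1}\times\{yy'=0\}$, where $y$ and $y'$ have opposite characters, with $\chi(I)=1$ and $\chi(I)=-1$ respectively. By flatness, every graded piece is free of rank one over $B$. Lifting the generators to eigenfunctions gives
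$$
\cO(Y_\Theta)=B[u_1^{\pm1},\dots,u_{n-1}^{\pm1},y,y']/(yy'-t),\qquad t\in\fm,
$$
where the characters of the $u_j$ satisfy $\chi(I)=0$. The function $y'$ is invertible on the orbit of $P$. After rescaling the generators, $M$ is the section $u=1$, $(y,y')=(t,1)$. Let $M'$ be the section $u=1$, $(y,y')=(1,t)$. It is a frame for $P'$.

Choose $K\subset I$ such that $a_K$ is a basis. By (F2), $Y_\Theta$ lies in the Grassmannian. The minor indexed by $K\cup\{A\}$ corresponds to a vertex of the facet $\lambda_I=0$ of the matroid polytope of $\overline M$. So it is nonzero on the orbit of $\Theta$, and hence on all of $Y_\Theta$. Normalize these columns to be the identity matrix in the basis $(a_k,0)$, $(0,1)$; for $M$, this translates $s$. The entry in row $k$ and column $i$ is then a function on $Y_\Theta$ with character $\chi=\epsilon_i-\epsilon_k$. We have $\chi(I)=1$ if $k=A$ and $i\in I$, we have $\chi(I)=-1$ if $k\in K$ and $i\notin I$, and $\chi(I)=0$ otherwise. At $u=1$, the entries are therefore $B$-multiples of $y$, $y'$ and $1$ respectively. This says that $M$ and $M'$ are linked along $I$ by $t$.

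In the notation of \eqref{eq:link}, $c_i$ is a unit for $i\notin I$, because $M$ has type $J$ and $I$ is maximal. The vector $s'=(c_i)_{i\in I}$ is nonzero in $V_I$ modulo $\fm$, since otherwise $\lambda_I\le0$ on $P'$. Thus $M'$ has type $I$, and $s|_I=ts'$.

Repeating this construction produces data as in Lemma \ref{lem:tree}(2), hence a point $x\in Q(B)$. By the linking formulas of Step 1, the frames we have found are the matrices $M_J$ of $x$. Their cells cover $\Delta$, so $Y=\Phi(x)$ by Lemma \ref{lem:frame}.
\end{proof}

\subsection{Consequences for the slice}

\begin{corollary}\label{cor:blowup}
$\Rw$ is the closure of $U$ in $\prod\bP(V_I)$, that is, the blow up of $\bP(V)$ along the product of the ideals of the $\bP(H(I))$. It is normal and Cohen--Macaulay, with rational singularities.
\end{corollary}
\begin{proof}
The first statement follows from Theorem \ref{thm:iso}. By \cite[Theorem 1.1]{Li}, the closure of the image of a projective space under a product of linear projections has all multidegrees equal to $0$ or $1$. By \cite[Theorem 1, Lemma 1 and Remark 3]{Bri}, an irreducible subvariety of a product of complex projective spaces with this property is normal and Cohen--Macaulay, and has rational singularities.
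\end{proof}

\begin{corollary}\label{cor:tower}
Let $q$ be in linear general position, and let $K\subset[n]$ with $|K|<d$. Let $q'$ be given by the restrictions of the $a_i$, $i\notin K$, to $\bigcap_{k\in K}\ker a_k$, with weights
$$
u_i=\frac{d-|K|}{d-w(K)}\,w_i.
$$
Then there are birational morphisms $\Rw\to R_{\vec u}(q')\to\bP^{n-d-1}$. If $|K|=d-1$, the middle term is Hassett's space $\Mb_{0,(\vec u,1)}$.
\end{corollary}
\begin{proof}
We have $u_i\le w_i$, and $I$ is heavy for $\vec u$ exactly when $I\cup K$ is heavy for $\vec w$. Translating so that $s_K=0$ identifies $V_{I\cup K}$ with the space $V_I$ of $q'$. The morphisms are then projections in Corollary \ref{cor:blowup}. In dimension one the target of $\varphi_A$ is a point, and its source is Hassett's space \cite{Has,Ale08}.
\end{proof}

\begin{remark}
For $d=2$, $K=\{1\}$ and $w_1=1$, we recover the morphism $\Rw\to\Mb_{0,\vec w}$ constructed in \cite{AG}. In general the weights have to be rescaled. For five lines of weight $1/2$ the slice is $\bP^2$, while $\Mb_{0,\vec w}\cong\Mb_{0,5}$.
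\end{remark}

\section{Transverse traces and smoothness of $\Fw$}\label{sec:transverse}

\begin{proposition}\label{prop:open}
The $e$-transverse traces form a dense open subset of $M_{\vec w}(\bP^{d-1},n)$.
\end{proposition}
\begin{proof}
Let $a$ vary among the tuples satisfying \eqref{eq:lc}, which form an open subset of $(E^*)^n$. For $e$-heavy sets $I_1,\dots,I_k$, the map
$$
\Psi_a:\bC^n\oplus E^k\to\bigoplus_j\bC^{I_j},\qquad(s,p)\mapsto(a_i(p_j)+s_i)_{i\in I_j},
$$
has the same cokernel as $V\to\bigoplus V_{I_j}$. So there is a dense open set of tuples $a$ at which $\codim\bigcap H(I_j)$ is maximal for every such family. We show that it is the set of $e$-transverse tuples.

Let $a$ be $e$-transverse, and let $W$ be the intersection given by some family. If $W=0$, its codimension is maximal. Otherwise, let $I_1,\dots,I_k$ be the $e$-heavy points of a general $s\in W$. Then $W=\bigcap H(I_j)$ has codimension $\sum(|I_j|-d)$. Each set of the family lies in some $I_j$, so the codimension is at most this number for every other tuple.

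Conversely, suppose that all the codimensions are maximal at $a$. Let $I_1,\dots,I_k$ be the $e$-heavy points of some $s\ne0$, let $p_j=p(I_j)$, and let $\omega$ be a relation. The rank of $\Psi$ is constant near $a$, so $(s,p)\in\ker\Psi_a$ deforms along any direction $\dot a$. Differentiating and applying $\omega$ gives $\sum_{i,j}\omega_{ij}\dot a_i(p_j)=0$. Since $\dot a$ is arbitrary, $\sum_j\omega_{ij}p_j=0$ for every $i$. By \eqref{eq:relation}, $(f(p_j)\omega_{ij})$ is then a relation for every linear function $f$ on $E$. This holds for all relations, so by iteration it holds for every polynomial $f$. The $p_j$ are distinct, so we may take $f$ equal to $1$ at one of them and $0$ at the others. The second equation in \eqref{eq:relation} now gives $\omega=0$.
\end{proof}

\begin{theorem}\label{thm:fiber}
$\Fw$ is smooth if and only if $q$ is $2$-transverse. In that case $\Fw=\Rw$, and the moduli space and $\varphi_A$ are smooth along it.
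\end{theorem}
\begin{proof}
By Lemma \ref{lem:tree}(2), a tangent vector to $Q$ at $z$ is a choice of $\dot x_J\in V_J/z_J$ for each vertex $J$, subject to $\dot x_J|_I\in z_I$ for each child $I$. Summing over the tree gives
\begin{equation}\label{eq:tangent}
\dim T_zQ=n-d-1+\sum_J\dim\coker\Big(V_J\to\bigoplus_{I\text{ child of }J}V_I/z_I\Big).
\end{equation}
Children with $|I|=d+1$ contribute nothing to the direct sum.

Let $q$ be $2$-transverse. Lift a generator of $z_J$ to $s\in V$. The $2$-heavy children of $J$ lie in distinct $2$-heavy points of $s$, so they are independent. Hence all the cokernels vanish. As $\dim\Rw=n-d-1$, the scheme $Q$ is smooth along $\Rw$, and $\Rw$ is open and closed in it. Since $Q$ is connected, $Q=\Rw$. By (F4), the tangent space of the moduli space at $z$ has dimension at most
$$
(n-d-1)+(d-1)(n-d-1)=d(n-d-1).
$$
On the other hand, $z$ lies in the closure of an open set of this dimension. So the moduli space is smooth at $z$, and the differential of $\varphi_A$ is surjective there.

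Conversely, let $\omega=(\omega_j)$, with $\omega_j\in V_{I_j}^*$, be a nonzero relation among the $2$-heavy points of some $s$. Since $\dim V_{I_j}\ge2$, we can choose lines $z_{I_j}\subset\ker\omega_j$ and extend them to a point $z\in Q$ over $[s]$. The term of the root in \eqref{eq:tangent} is then positive. As $Q$ is connected and contains $U$ as an open subset, it is not smooth.
\end{proof}

\section{Smoothness of $\Rw$ via wonderful compactifications}\label{sec:wonderful}

Let $\cH$ be any finite set of proper subspaces of a vector space $N$, called \emph{members}. Let $\Gamma(\cH)$ be the closure of $N\setminus\bigcup H$ in $N\times\prod_{H\in\cH}\bP(N/H)$. Its boundary is the preimage of $\bigcup H$.

\begin{definition}
A \emph{flat} is an intersection of one or more members. A flat $W$ is \emph{reducible} if the members containing it can be split into two nonempty classes whose intersections $W',W''$ satisfy $N/W=N/W'\oplus N/W''$. An irreducible flat $W$ that is not a member is \emph{accidental}. A \emph{secant} of $W$ is a two-dimensional subspace of $N/W$ that meets $H/W$ nontrivially for every member $H\supset W$.
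\end{definition}

Members are irreducible. Splitting repeatedly, we can write $N/W=\bigoplus N/W_j$ for any flat $W$, where the $W_j$ are the minimal irreducible flats containing $W$. In other words, the set $\mathcal G$ of irreducible flats is a building set. By De Concini and Procesi \cite[Section 3]{DP}, $\Gamma(\mathcal G)$ is smooth, and its boundary is a simple normal crossings divisor with one component for each element of $\mathcal G$.

Lines meeting all the centers of projection are known to cause the singularities of multiview varieties in computer vision \cite{THP}. The next theorem shows that they are the only obstruction for $\Gamma(\cH)$. The partition in its proof comes from the theory of Dilworth truncations \cite{Lov}.

\begin{theorem}\label{thm:secant}
The following are equivalent.
\begin{enumerate}
\item No accidental flat has a secant.
\item The projection $\Gamma(\mathcal G)\to\Gamma(\cH)$ is an isomorphism.
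\item $\Gamma(\cH)$ is smooth with normal crossings boundary.
\end{enumerate}
If no member is a hyperplane, they are also equivalent to the smoothness of $\Gamma(\cH)$.
\end{theorem}
\begin{proof}
Assume (1), and let $W$ be accidental. On $\Gamma=\Gamma(\cH)$, with tautological lines $x_H$, consider the bundle map
$$
N/W\longrightarrow\bigoplus_{H\supset W}(N/H)/x_H.
$$
Its kernel is nonzero at a general point, hence at every point. A two-dimensional subspace of the kernel would be a secant. So the kernel is a line subbundle, and the rational map $\Gamma\dashrightarrow\bP(N/W)$ is regular. This gives (2), and (2) implies (3).

Now suppose that $\Gamma$ is smooth and that an accidental flat $W$ has a secant $\Pi$. It remains to show that the boundary does not have normal crossings, and that some member is a hyperplane. Over a neighborhood of a general point of $W$, the variety $\Gamma$ is the product of $W$ with the corresponding variety for $N/W$. The latter is preserved by scaling, so smoothness and normal crossings near its fiber over the origin imply the same everywhere. We may therefore assume that $W=0$.

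\emph{Step 1: $\Gamma$ is a vector bundle.} Let $Z$ be the image of $\Gamma$ in $\prod\bP(N/H)$. Then $\Gamma\subset N\times Z$ is a cone over $Z$. Its zero section is the fixed locus of $\mathbb G_m$ on a smooth variety, so it is smooth. A cone of this kind is its own normal cone along the zero section. Hence $\Gamma$ is a subbundle $\cK\subset N\times Z$, of some rank $\kappa$.

Fix a general $v\in N$. For general $y\in\Pi$, the image of $y+tv$ in $\bP(N/H)$ has a limit as $t\to0$. This limit is the image of $\Pi$ if $\Pi\not\subset H$, and the image of $v$ otherwise. It does not depend on $y$. So $\Pi$ lies in a fiber of $\cK$, and $\kappa\ge2$.

\emph{Step 2: the general fiber.} For general $v$, the fiber of $\cK$ through $v$ is $K(v)=\bigcap_H(H+\bC v)$, and each member meets it in a hyperplane. Partition $\cH$ into classes $\cH^1,\dots,\cH^k$ according to this hyperplane. The partition is the same for all general $v$. Put $N_j=N/\bigcap_{H\in\cH^j}H$, and let $v_j$ be the image of $v$ in $N_j$. Then
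$$
N\subset\bigoplus N_j,\qquad K(v)=N\cap\bigoplus\bC v_j.
$$
In particular $k\ge\kappa\ge2$. Since the flat $0$ is irreducible, $C=(\bigoplus N_j)/N$ is nonzero.

We claim that $g:N\dashrightarrow\prod\bP(N_j)$ is dominant. The image of $dg_v$ is the image $\overline N$ of $N$ in $\bigoplus N_j/\bC v_j$. Let $v'=(\mu_jv_j)$ be general in $K(v)$. The $\mu_j$ are nonzero and distinct, by the definition of the classes. We have $g(v')=g(v)$, and the image of $dg_{v'}$ is $\operatorname{diag}(\mu_j)^{-1}\overline N$. By generic smoothness, both images equal the tangent space to the image of $g$. So $\overline N$ is stable under $\operatorname{diag}(\mu_j)$, and it is the direct sum of its projections. These projections are surjective, which proves the claim. It follows that the $v_j$ span $C$, and that
$$
k-\kappa=\dim C>0.
$$
The boundary therefore has $k>\kappa$ components through a general point of the zero section, all containing that section, which has codimension $\kappa$. So it does not have normal crossings.

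\emph{Step 3: some member is a hyperplane.} Suppose not, so that $\dim N_j\ge2$ for all $j$. Let $Z_j$ be the closure of the graph of $\bP(N_j)\dashrightarrow\prod_{H\in\cH^j}\bP(N/H)$. By the claim, $\widetilde Z=\prod Z_j$ maps onto $Z$. The pullback of $\cK$ to $\widetilde Z$ lies in $\mathcal L=\bigoplus\cO_{\bP(N_j)}(-1)$ generically, hence everywhere. We obtain a map
$$
\mathcal L/\cK\longrightarrow C\otimes\cO_{\widetilde Z}
$$
between bundles of the same rank, which is generically an isomorphism. Take a nonzero $\omega=(\omega_j)\in C^*$. Since $\dim N_j\ge2$, there is a point of $\widetilde Z$ at which the $j$th line lies in $\ker\omega_j$ for every $j$. The map is not surjective at that point, so its determinant vanishes on a prime divisor $D$.

For some $j_0$, the divisor $D$ maps onto $\prod_{j\ne j_0}Z_j$. Otherwise $D$ would be preserved by changing any one coordinate, and would be all of $\widetilde Z$. But $\sum v_j\in N$, so for general $v$ the vectors $v_j$ with $j\ne j_0$ already span $C$. Thus the map is surjective at a general point of $D$, a contradiction.
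\end{proof}

\begin{corollary}\label{cor:criterion}
$\Rw$ is smooth if and only if no accidental flat of $\cH_2$ has a secant. It is smooth with normal crossings boundary if and only if no accidental flat of $\cH_1$ has a secant, and then the crossings are simple.
\end{corollary}
\begin{proof}
Since $H([n])=0$ is a member, Corollary \ref{cor:blowup} shows that $\Gamma(\cH_1)$ is the total space of a line bundle over $\Rw$. Its boundary is the zero section together with the preimage of the boundary of $\Rw$. As varieties, $\Gamma(\cH_1)=\Gamma(\cH_2)$, because the members of $\cH_1\setminus\cH_2$ are exactly the hyperplanes. Now apply Theorem \ref{thm:secant}.
\end{proof}

\section{Line arrangements and arrangements of weight one}\label{sec:lines}

We first relate accidental flats to transversality. If $W\ne0$ is a flat of $\cH_e$, the minimal members containing it are the $H(I_j)$, where $I_1,\dots,I_k$ are the $e$-heavy points of a general $s\in W$. We call these the \emph{points of $W$}.

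\begin{lemma}\label{lem:accidental}
If no flat containing $W$ is accidental, then the points of $W$ are independent. The trace $q$ is $e$-transverse if and only if $\cH_e$ has no accidental flat.
\end{lemma}
\begin{proof}
Write $V/W=\bigoplus V/W_j$, where the $W_j$ are the minimal irreducible flats containing $W$. If none is accidental, they are the $H(I_j)$. This proves the first statement. Conversely, if the points of $W$ are independent, then $W$ is a member when $k=1$ and is reducible when $k\ge2$. Finally, the $e$-heavy points of any $s\ne0$, if there are any, are the points of the smallest flat containing $s$.
\end{proof}

\begin{lemma}\label{lem:schubert}
Let $W$ be an accidental flat of codimension $\rho$, with points $I_1,\dots,I_k$, and put $c_j=|I_j|-d$. If $\sum(c_j-1)\le2\rho-4$, then $W$ has a secant.
\end{lemma}
\begin{proof}
We have $1\le c_j\le\rho-1$. In the Grassmannian $G(2,\rho)$, the subspaces meeting $H(I_j)/W$ nontrivially have class $\sigma_{c_j-1}$. Fill the $2\times(\rho-2)$ rectangle row by row, adding $c_j-1$ boxes at the $j$th step. Each step adds a horizontal strip, so $\prod\sigma_{c_j-1}\ne0$ by Pieri's rule. Hence these Schubert varieties have a common point.
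\end{proof}

\begin{theorem}\label{thm:lines}
If $q$ is $1$-transverse, then $\Rw$ is smooth with simple normal crossings boundary. If $d=2$ or $\vec w=1^n$, then $\Rw$ is smooth with normal crossings boundary only if $q$ is $1$-transverse. If $d=2$, then $\Rw$ is smooth if and only if $q$ is $2$-transverse.
\end{theorem}
\begin{proof}
Sufficiency follows from Lemma \ref{lem:accidental} and Corollary \ref{cor:criterion}. For necessity, it is enough to show that a maximal accidental flat $W$ of $\cH_e$ has a secant. Use the notation of Lemma \ref{lem:schubert}, and note that $k\ge2$ and $\rho\ge2$.

Let $i\in I_1$, and consider those sets $I_j\setminus i$ that are $e$-heavy. The intersection $W'$ of their subspaces contains $W+\bC\epsilon_i$, so it strictly contains $W$. A member $H(I)$ containing $W'$ has $i\notin I$ and $I\subset I_j$ for some $j$. So these sets are the points of $W'$, and they are independent by the maximality of $W$. Therefore
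\begin{equation}\label{eq:delete}
\sum_{j\,:\,I_j\setminus i\text{ is $e$-heavy}}(|I_j\setminus i|-d)\le\rho-1.
\end{equation}

Let $\vec w=1^n$ and $e=1$. The terms omitted from \eqref{eq:delete} are then zero. Choosing $i\in I_1\setminus I_2$ gives $\sum(c_j-1)\le\rho-2\le2\rho-4$.

Let $d=2$. Put $c=\sum c_j$, and number the points so that $c_1$ is smallest. By \eqref{eq:lc}, parallel lines have total weight at most one. So $I_1$ contains three lines with distinct directions, and every other point of $W$ lies on at most one of them. If $k\le3$, one of the three lines misses the other points. Then \eqref{eq:delete} gives $c-c_1\le\rho-1$, so $c\le2\rho-2$. If $k\ge4$, adding \eqref{eq:delete} over the three lines gives $2(c-c_1)\le3(\rho-1)$. As $c_1\le c/4$, we again get $c\le2\rho-2$. Hence $\sum(c_j-1)\le2\rho-4$.

In both cases Lemma \ref{lem:schubert} provides a secant.
\end{proof}

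\subsection{When every slice is smooth}\label{sec:one}

\begin{proof}[Proof of Theorem \ref{D}]
For weight one, \eqref{eq:lc} says that any $d$ of the $a_i$ are independent. So two heavy points share at most $d-1$ hyperplanes, and by \eqref{eq:relation} they are independent.

We first prove transversality in the stated ranges. Two $e$-heavy points need at least $d+2e+1$ hyperplanes, so every $q$ is $e$-transverse when $n\le d+2e$. For $d=3$, three $2$-heavy points need at least $3\cdot5-3\cdot2=9$ planes. For $d=2$, a point in the support of a nonzero relation lies on at least three lines with $\omega_{ij}\ne0$, and each of these contains another point of the support. So there are at least four points, and they need at least $4(2+e)-6$ lines. This number is $6$ for $e=1$ and $10$ for $e=2$. Theorems \ref{thm:fiber} and \ref{thm:lines} now give the positive statements.

For the converses we use two operations on an arrangement. Both preserve linear general position of the trace, and both preserve the existence of a relation among $e$-heavy points.
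\begin{enumerate}
\item[(a)] Add a general hyperplane. This replaces $(d,n)$ by $(d,n+1)$.
\item[(b)] In $E\oplus\bC$, take the hyperplanes $a_i(p)+\gamma_ih+s_i=0$ for general $\gamma$, together with $h=0$. This replaces $(d,n)$ by $(d+1,n+1)$. A relation extends by giving the new hyperplane the coefficient $-\sum_i\omega_{ij}\gamma_i$ at the $j$th point.
\end{enumerate}
Neither operation creates a new $2$-heavy point. In (b), such a point would have $h\ne0$, and would force $\gamma\in H(I)+\bC s$ for some $I$ with $|I|\ge d+3$.

For $d=2$, take Crapo's arrangement of the six lines joining four general points. Its four triple points are dependent, since $\dim V=4$ and $s\ne0$. Adding a general line through each of them gives ten lines with four dependent quadruple points. By (a) and Theorem \ref{thm:lines}, normal crossings can fail for all $n\ge6$, and smoothness can fail for all $n\ge10$.

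For $d\in\{3,4\}$, take a triangle $p_1p_2p_3$ and $d-1$ general hyperplanes through each side. Their normals are $d-1$ general vectors in each of three distinct hyperplanes of $E^*$, so any $d$ of them are independent. Let $\theta\in E^*$ be a nonzero form that is constant on the triangle. For each side, write $\theta=\sum_i\eta^{jk}_ia_i$, using the hyperplanes through that side. Then
$$
(\eta^{12}-\eta^{31},\ \eta^{23}-\eta^{12},\ \eta^{31}-\eta^{23})
$$
is a nonzero relation among the vertices. For $d=3$ we obtain six planes with three dependent heavy points, as in Falk's example. By (a), (b) and Theorem \ref{thm:lines}, normal crossings can fail whenever $d\ge3$ and $n\ge d+3$.

For $d=3$, add a general plane through each vertex. For both $d=3$ and $d=4$ we now have nine hyperplanes, and the three vertices are $2$-heavy. A fourth $2$-heavy point $I$ would satisfy $\sum_j|I\cap I_j|\ge7$ if $d=3$, and $\sum_j|I\cap I_j|\ge12$ if $d=4$. Both numbers exceed $3(d-1)$, so there is none. By (a) and (b), for $d=3$, $n\ge9$ and for $d\ge4$, $n\ge d+5$ there is an arrangement with exactly three $2$-heavy points, and these are dependent. Since any two of them are independent, their flat is accidental and $c_j+c_{j'}\le\rho$ for $j\ne j'$. Thus $\sum(c_j-1)\le3\rho/2-3\le2\rho-4$. The slice is singular by Lemma \ref{lem:schubert} and Corollary \ref{cor:criterion}.
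\end{proof}

We end with a smooth slice whose trace is not $2$-transverse. It shows that the secants cannot be dropped from Theorem \ref{C}.

\begin{example}\label{ex:five}
Let $d=10$, $n=15$ and $\vec w=1^{15}$. The trace is determined by the points $[\epsilon_i]\in\bP(V)=\bP^4$, which may be any fifteen points in linear general position. The members of $\cH_2$ are the spans of at most three of them. By \eqref{eq:meet}, the accidental flats of $\cH_2$ are the points lying on three or more planes spanned by disjoint triples.

Choose five general planes through a point $o$, and three general points on each. Then $o$ is the only accidental flat. Indeed, take three disjoint triples, one of which is not among the five chosen ones. The other two planes meet in a point $o'$. Moving one point of the first triple within its chosen plane makes the span of that triple miss $o'$.

No line meets five general lines in $\bP^3$, so $o$ has no secant, and $R_{1^{15}}(q)$ is a smooth fourfold. On the other hand, $F_{1^{15}}(q)$ contains $(\bP^1)^5$ over $o$, so it is reducible.
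\end{example}

\begin{thebibliography}{Ale15}

\bibitem[Ale08]{Ale08} V. Alexeev, \emph{Weighted grassmannians and stable hyperplane arrangements}, arXiv:0806.0881.

\bibitem[Ale15]{Ale15} V. Alexeev, \emph{Moduli of weighted hyperplane arrangements}, Advanced Courses in Mathematics CRM Barcelona, Birkh\"auser, 2015.

\bibitem[AG]{AG} K. Ascher and P. Gallardo, \emph{A generic slice of the moduli space of line arrangements}, Algebra Number Theory \textbf{12} (2018), no. 4; arXiv:1602.08958.

\bibitem[Ath]{Ath} C. A. Athanasiadis, \emph{The largest intersection lattice of a discriminantal arrangement}, Beitr\"age Algebra Geom. \textbf{40} (1999), 283--289.

\bibitem[BB]{BB} M. Bayer and K. Brandt, \emph{Discriminantal arrangements, fiber polytopes and formality}, J. Algebraic Combin. \textbf{6} (1997), 229--246.

\bibitem[Bri]{Bri} M. Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. \textbf{331} (2003), 13--23; arXiv:math/0211028.

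\bibitem[Cra]{Cra} H. Crapo, \emph{The combinatorial theory of structures}, in: Matroid theory (Szeged, 1982), North-Holland, 1985.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. \textbf{1} (1995), 459--494.

\bibitem[Fal]{Fal} M. Falk, \emph{A note on discriminantal arrangements}, Proc. Amer. Math. Soc. \textbf{122} (1994), 1221--1227.

\bibitem[FM]{FM} W. Fulton and R. MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. \textbf{139} (1994), 183--225.

\bibitem[GS]{GS} P. Gallardo and L. Schaffler, \emph{An explicit wall crossing for the moduli space of hyperplane arrangements}, J. London Math. Soc. \textbf{111} (2025); arXiv:2405.09051.

\bibitem[HKT]{HKT} P. Hacking, S. Keel and J. Tevelev, \emph{Compactification of the moduli space of hyperplane arrangements}, J. Algebraic Geom. \textbf{15} (2006), 657--680.

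\bibitem[Has]{Has} B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003), 316--352.

\bibitem[Kap]{Kap} M. Kapranov, \emph{Chow quotients of Grassmannians I}, Adv. Soviet Math. \textbf{16} (1993), 29--110.

\bibitem[KT]{KT} S. Keel and J. Tevelev, \emph{Geometry of Chow quotients of Grassmannians}, Duke Math. J. \textbf{134} (2006), 259--311.

\bibitem[Li]{Li} B. Li, \emph{Images of rational maps of projective spaces}, Int. Math. Res. Not. (2018); arXiv:1310.8453.

\bibitem[Lov]{Lov} L. Lov\'asz, \emph{Flats in matroids and geometric graphs}, in: Combinatorial surveys, Academic Press, 1977, 45--86.

\bibitem[MS]{MS} Yu. I. Manin and V. V. Schechtman, \emph{Arrangements of hyperplanes, higher braid groups and higher Bruhat orders}, Adv. Stud. Pure Math. \textbf{17} (1989), 289--308.

\bibitem[THP]{THP} M. Trager, M. Hebert and J. Ponce, \emph{The joint image handbook}, Proc. IEEE International Conference on Computer Vision, 2015.

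\bibitem[Whi]{Whi} N. White, \emph{The basis monomial ring of a matroid}, Adv. Math. \textbf{24} (1977), 292--297.

\bibitem[Wtl]{Wtl} W. Whiteley, \emph{A matroid on hypergraphs, with applications in scene analysis and geometry}, Discrete Comput. Geom. \textbf{4} (1989), 75--95.

\end{thebibliography}
\end{document}
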